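\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\title[A direct proof of Cordes-Nirenberg type estimates]
{A direct proof of Cordes-Nirenberg type estimates for nonlocal
parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Kim and Lee on
interior $C^{1,\alpha}$-estimates for small perturbations of nonlocal
parabolic equations, uniformly as the order tends to $2$. One two-point
maximum principle replaces the Krylov-Safonov estimate, the boundary
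estimates and the compactness of operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Perturbations of nonlocal parabolic equations}
In this paper, we reprove the main theorem of Kim and Lee
\cite[Theorem 6.3]{KL}, which is Theorem 5.3 below. It says that if a
translation-invariant nonlocal parabolic equation has interior
$C^{1,\beta}$-estimates, then every equation which is close to it at all
scales has interior $C^{1,\alpha}$-estimates. The elliptic case is due to
Caffarelli and Silvestre \cite{CS2}, and another parabolic version is due
to Chang-Lara and D\'avila \cite{CD}.

These papers obtain their approximation lemma by contradiction. They need
five ingredients for it: a H\"older estimate of Krylov-Safonov type,
continuity up to the boundary, well-posedness of the Dirichlet problem,
weak compactness of operators, and stability of solutions under weak
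convergence of operators. The shortest earlier route known to us is the
blow-up method of Serra \cite{S}, who treats translation-invariant
equations and points out that the method extends to variable coefficients.
It avoids the boundary, but it still rests on the H\"older estimate and on
the compactness and stability theorems.

The proof below uses none of the five ingredients, and it relies on no
outside theorem about nonlocal equations. Its core is a maximum principle
for $u(x,t)-v(y,t)$, which is applied twice. With $v=u$, it gives a modulus
of continuity. With $v$ a solution of the unperturbed Cauchy problem in the
whole space, it gives an approximation of $u$ with an explicit error.

We fix $1<\sigma_0<\sigma<2$ and $0<\lambda\le\Lambda$, and we set
\[
d\nu(z)=\frac{(2-\sigma)\,dz}{|z|^{n+\sigma}},\qquad
\omega(z)=\frac1{1+|z|^{n+\sigma_0}},\qquad
\cM(W)=\int_{\R^n}(\Lambda W^+-\lambda W^-)\,d\nu .
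\]
Second differences are written as $\mu(w,x,z)=w(x+z)+w(x-z)-2w(x)$ and
$\mu_t(u,x,z)=\mu(u(\cdot,t),x,z)$. The space $L^\infty_T(L^1_\omega)$
consists of the functions $u$ on $\R^n\times(-T,0]$ for which
$t\mapsto u(\cdot,t)$ is bounded and left-continuous in
$L^1_\omega=L^1(\omega\,dx)$. Its norm is
$\sup_t\|u(\cdot,t)\|_{L^1_\omega}$.

A {\it nonlocal operator} $\I$ assigns a number $\I u(x,t)$ to each such
$u$ for which $u(\cdot,t)$ is $C^2$ near $x$. It is {\it uniformly
elliptic}, with respect to the class $\mathfrak L_0(\sigma)$ of
\cite{CS1,KL}, if
\begin{equation}
\I u(x,t)-\I v(x,t)\le\cM\bigl(\mu_t(u-v,x,\cdot)\bigr).\tag{1.1}
\end{equation}
The usual lower bound follows by exchanging $u$ and $v$. The operator is
{\it translation-invariant} if it commutes with translations in $(x,t)$.

\subsection{Outline}
In Section 2, we restate the hypotheses in terms of second differences. In
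Section 3, we prove the two-point maximum principle by combining the method
of Ishii and Lions \cite{IL} with an insertion lemma of Ilmanen \cite{I}.
In Section 4, we solve the Cauchy problem and obtain the approximation. In
Section 5, we deduce the main theorem by an iteration in the manner of
Caffarelli \cite{C}. In Section 6, we apply it to Isaacs equations. The
individual tools are known and are credited where they appear. What we add
is the way they are combined in Lemma 3.2 and Theorems 3.3 and 4.2.

\subsection{Notations and Definitions}
The following conventions hold in all sections.

\begin{itemize}
\item $Q_r=B_r\times(-r^\sigma,0]$ and $Q_r(x,t)=(x,t)+Q_r$. We fix
$\eta\in(0,1]$ and $T\ge(1+\eta)^\sigma$.

\item The symbols $\vee$ and $\wedge$ stand for maximum and minimum. The
letter $\ell$ always stands for an affine function of $x$ alone.

\item A constant is {\it universal} if it depends only on
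$n,\lambda,\Lambda,\sigma_0$, and $a\lesssim b$ means $a\le Cb$ with $C$
universal. We will often use that
\[
\int(1\wedge|z|^2)\,d\nu\lesssim1,\qquad
\int W(z/r)\,d\nu(z)=r^{-\sigma}\int W\,d\nu .
\]

\item $\|u\|_{C(Q)}=\sup_Q|u|$, and
\[
\|u\|_{C^{1,\alpha}(Q)}=\|u\|_{C(Q)}+\|Du\|_{C(Q)}+[Du]_{C^\alpha(Q)}
+[u]_{C_t^{1\wedge\frac{1+\alpha}{\sigma}}(Q)} .
\]
Here $D$ acts in $x$. The first seminorm refers to the distance
$(|x-y|^\sigma+|t-s|)^{1/\sigma}$, and the second is the H\"older seminorm
in $t$ alone.

\item A $C^2$ function $\varphi$ {\it touches $u$ from above} at $(x,t)$ if
$\varphi\ge u$ in some $Q_r(x,t)$, with equality at $(x,t)$. It touches
{\it strictly} if equality holds only there.

\item An upper semicontinuous $u$ satisfies $\I u-\partial_tu\ge f$ in a
cylinder $Q$ in the {\it viscosity sense} if
\[
\I\bigl(\varphi\one_{Q_r(x,t)}+u\one_{Q_r(x,t)^c}\bigr)(x,t)
-\partial_t\varphi(x,t)\ge f(x,t)
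\]
whenever $\varphi$ touches $u$ strictly from above at $(x,t)$ in
$Q_r(x,t)\subset Q$. Supersolutions are defined symmetrically. A function
which satisfies one inequality of each kind is thus continuous in $Q$.
\end{itemize}

\section{Preliminary results}

We begin with the distance between two operators.

\begin{definition}
The norm $\|\I-\I'\|_\sigma$ is the least $\delta$ such that
\[
mr^\sigma\,|\I u(x_0,t_0)-\I'u(x_0,t_0)|
\le\delta\bigl(1+\|w\|_{L^1_\omega}+\|D^2w\|_{L^\infty(B_1)}\bigr)
\]
whenever $(x_0,t_0)\in Q_{1+\eta}$, $m\ge1$, $0<r<1$, $u=u(x)$ and
$w=m\,u(x_0+r\,\cdot)\in L^1_\omega\cap C^2(B_1)$.
\end{definition}

This is the norm of scale $\sigma$ of \cite[Definitions 3.1 and 6.1]{KL},
with the rescaling written out at each point of the cylinder. We test with
fewer functions than \cite{KL}, which can only decrease the norm. We also
center the weight at the point, which changes the norm by at most a
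universal factor.

Let $\cX$ be the space of even functions in $L^1(\nu)$. We call
$G:\cX\to\R$ {\it elliptic} if $G(W)-G(W')\le\cM(W-W')$ for all $W,W'$.
Such a functional is $\Lambda$-Lipschitz, and
\begin{equation}
G(W)\le G(W')-\lambda\int(W'-W)\,d\nu\quad\text{if }W\le W'.\tag{2.1}
\end{equation}

By (1.1), the value $\I u(x,t)$ depends only on $\mu_t(u,x,\cdot)\in\cX$,
and it does so in a Lipschitz way. These second differences are dense in
$\cX$, because every even $W\in C_c^\infty(\R^n\setminus\{0\})$ arises from
$u=\frac12W(\cdot-x)$. So for each $(x,t)$ there is a unique elliptic $G$
with $\I u(x,t)=G(\mu_t(u,x,\cdot))$. Translation-invariant operators
correspond to a single functional $F$. By an {\it $F$-solution} we mean a
viscosity solution of
\[
F(\mu_t(v,x,\cdot))-\partial_tv=0 .
\]

From now on $\delta>0$. We say that $G$ is {\it $\delta$-close} to $F$ if
\begin{equation}
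\bigl|G(W(\cdot/r))-F(W(\cdot/r))\bigr|
\le\delta r^{-\sigma}\bigl(\|W\|_{L^1_\omega}+\|D^2W\|_{L^\infty(B_1)}\bigr)
\tag{2.2}
\end{equation}
for all $r\in(0,1)$ and all even $W\in L^1_\omega\cap C^2(B_1)$ with
$W(0)=0$. In particular $G(0)=F(0)$.

\begin{definition}
Let $F$ be elliptic and $K\ge0$. We write $u\in\cS_\delta(F,K)$ in $Q$ if
the following holds. Whenever $\varphi$ touches $u$ from above $($resp.\
from below$)$ at $(x,t)\in Q$, the function $U=\mu_t(u,x,\cdot)$ belongs to
$\cX$ and
\[
\partial_t\varphi(x,t)\le G(U)+K\qquad
(\text{resp. }\ \partial_t\varphi(x,t)\ge G(U)-K)
\]
for some elliptic $G$ which is $\delta$-close to $F$.
\end{definition}

The next lemma rests on the observation of \cite{CS1} that a nonlocal
equation holds classically at a point of contact.

\begin{lemma}
Let $\I^{(0)},\I^{(1)},\I^{(2)}$ be uniformly elliptic, let $\I^{(0)}$ be
translation-invariant with functional $F$, and let
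$\|\I^{(k)}-\I^{(0)}\|_\sigma\le\delta$ for $k=1,2$. If
\[
\I^{(1)}u-\partial_tu\ge-K\quad\text{and}\quad\I^{(2)}u-\partial_tu\le K
\]
in a cylinder $Q\subset Q_{1+\eta}$, then $u\in\cS_\delta(F,K)$ in $Q$. In
particular, $F$-solutions belong to $\cS_\delta(F,0)$.
\end{lemma}

\begin{proof}
Test Definition 2.1 with $\frac12W((\cdot-x_0)/r)$, divide by $m$ and let
$m\to\infty$. This shows that the functionals of $\I^{(1)}$ and $\I^{(2)}$
at each point of $Q$ are $\delta$-close to $F$.

Let $\varphi$ touch $u$ from above at $(x,t)$, and let $G$ be the
functional of $\I^{(1)}$ there. Adding $|y-x|^2+(s-t)^2$ to $\varphi(y,s)$
makes the contact strict and does not change $\partial_t\varphi(x,t)$. For
small $r$, put
\begin{equation}
U_r=\mu_t(\varphi,x,\cdot)\one_{B_r}+\mu_t(u,x,\cdot)\one_{B_r^c}\in\cX .
\tag{2.3}
\end{equation}
The viscosity inequality gives
\[
\partial_t\varphi(x,t)-K\le G(U_r)
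\le G(0)+\Lambda\int U_r^+\,d\nu-\lambda\int U_r^-\,d\nu .
\]
As $r\downarrow0$, $U_r$ decreases to $U=\mu_t(u,x,\cdot)$. Thus
$\int U_r^+d\nu$ stays bounded, and then so does $\int U_r^-d\nu$. By
monotone convergence, $U\in\cX$ and $U_r\to U$ in $\cX$. Hence
$\partial_t\varphi(x,t)\le G(U)+K$. Contact from below is symmetric.
\end{proof}

For $m>0$ and $0<r\le1$, we set
$F_{m,r}(W)=mr^\sigma F(m^{-1}W(\cdot/r))$. This functional is again
elliptic, and $(F_{m,r})_{m',r'}=F_{mm',rr'}$.

\begin{lemma}
$(a)$ If $u\in\cS_\delta(F,K)$ in $Q_r(x_0,t_0)$, then
$m(u-\ell)(x_0+rx,t_0+r^\sigma t)$ belongs to
$\cS_\delta(F_{m,r},mr^\sigma K)$ in $Q_1$. The same substitution turns
$F$-solutions into $F_{m,r}$-solutions.

$(b)$ If $u\in\cS_\delta(F,K)$ in $B_R\times J$ and $\tilde u=u$ in
$B_{R+d}\times J$ for some $d>0$, then
\[
\tilde u\in\cS_\delta\Bigl(F,\,K+C(n,R,d)\sup_{t\in J}
\|(u-\tilde u)(\cdot,t)\|_{L^1_\omega}\Bigr)\quad\text{in }B_R\times J .
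\]
\end{lemma}

\begin{proof}
(a) Second differences annihilate $\ell$. If $G$ is $\delta$-close to $F$,
then $G_{m,r}$ is $\delta$-close to $F_{m,r}$: to check this at scale $s$,
apply (2.2) to $W/m$ at scale $rs$. The rest is a change of variables.

(b) For $x\in B_R$ and $|y|\ge R+d$, we have
$|x-y|^{-n-\sigma}\le C(n,R,d)\,\omega(y)$. This bounds
$\mu_t(u-\tilde u,x,\cdot)$ in $\cX$, and each $G$ is $\Lambda$-Lipschitz.
\end{proof}

\section{Two-point estimates}

In this section, we compare two functions of the class $\cS_\delta$ at two
different points. Since (2.2) applies only to regular functions, we first
insert a regular function between their second differences. The following
is a form of Ilmanen's lemma \cite{I}. The idea of proving it with a convex
envelope comes from Fathi and Zavidovique \cite{FZ}. It plays the role
which the nonlocal Jensen-Ishii lemma plays in \cite{BI}.

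\begin{lemma}
Let $U,V:\R^n\to\R$ be even, let $A>0$, and suppose that
$U(z)-V(z')\le A|z-z'|^2$ for all $z,z'$. Then there is an even continuous
$W$ with $U\le W\le V$ and $|\mu(W,z,h)|\le4A|h|^2$ for all $z,h$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the family of convex functions $f$ such that
\[
f(z)\le V(z')+2A|z-z'|^2+2A|z|^2\quad\text{for all }z,z'.
\]
Since $|\xi-z'|^2\le2|z-\xi|^2+2|z-z'|^2$, it contains the affine function
$z\mapsto U(\xi)-2A|z-\xi|^2+2A|z|^2$ for every $\xi$. The supremum
$\Gamma$ of the family is even and belongs to $\mathcal C$. Taking
$\xi=z=z'$, we see that $W=\Gamma-2A|z|^2$ satisfies $U\le W\le V$.

For each $h$, the function
$\frac12[\Gamma(\cdot+h)+\Gamma(\cdot-h)]-4A|h|^2$ also belongs to
$\mathcal C$, so it lies below $\Gamma$. Hence
$0\le\mu(\Gamma,z,h)\le8A|h|^2$, which is the required bound for $W$.
\end{proof}

We put $\Theta(z)=|z|^2\wedge|z|$. It belongs to $L^1_\omega\cap\cX$
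because $\sigma_0>1$.

\begin{lemma}
Let $G_1,G_2$ be elliptic and $\delta$-close to $F$. Let $U,V\in\cX$ be
defined everywhere, with $U(0)=V(0)=0$. Suppose that, for some $A>0$ and
$r\in(0,1)$,
\[
U(z)-V(z')\le A\,\Theta\bigl((z-z')/r\bigr)\quad\text{for all }z,z'.
\]
Then $U\le V$ and, with a universal $C$,
\[
G_1(U)-G_2(V)\le C\delta Ar^{-\sigma}-\lambda\int(V-U)\,d\nu .
\]
\end{lemma}

\begin{proof}
Let $W$ be given by Lemma 3.1 for $U(r\,\cdot)$ and $V(r\,\cdot)$. Note
that $W(0)=0$. For a function $f$, write
$f^\sharp=(f\wedge2A\Theta)\vee(-2A\Theta)$, and set $Z=W^\sharp(\cdot/r)$.
Taking $z'=0$ or $z=0$ in the hypothesis gives $U(r\,\cdot)\le A\Theta$ and
$V(r\,\cdot)\ge-A\Theta$. Therefore $U\le Z\le V$, and by (2.1)
\[
G_1(U)-G_2(V)\le G_1(Z)-G_2(Z)-\lambda\int(V-U)\,d\nu .
\]
Let $W_i=W*\zeta_i-(W*\zeta_i)(0)$, where $\zeta_i$ are standard even
mollifiers. Then $W_i$ is smooth and even, $|D^2W_i|\le4A$ and
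$|W_i|\le2A|z|^2$. So $W_i^\sharp=W_i$ in $B_1$, while
$\|W_i^\sharp\|_{L^1_\omega}\lesssim A$. By (2.2), the functions
$Z_i=W_i^\sharp(\cdot/r)$ satisfy
$G_1(Z_i)-G_2(Z_i)\lesssim\delta Ar^{-\sigma}$. Finally, $Z_i\to Z$ in
$\cX$ by dominated convergence.
\end{proof}

We now introduce the functions
\[
\phi_\eps(h)=(\eps^2+|h|^2)^{1/4},\qquad\psi(x)=\frac{15|x|^2}{1+|x|^2}.
\]
We have $\psi\ge3$ outside $B_{1/2}$ and
$\|\mu(\psi,x,\cdot)\|_{L^1(\nu)}\lesssim1$. If
$r=(\eps^2+|h|^2)^{1/2}>0$, then the concavity of $s\mapsto s^{1/4}$ gives
\begin{equation}
\mu(\phi_\eps,h,z)\le2(r^2+|z|^2)^{1/4}-2r^{1/2}\le r^{1/2}\,\Theta(z/r).
\tag{3.1}
\end{equation}
For a unit vector $e$, Taylor's formula gives
\[
\mu(\phi_0,e,z)=\tfrac12|z|^2-\tfrac34(e\cdot z)^2+O(|z|^4).
\]
This is at most $-|z|^2/16$ on the set
$\{(e\cdot z)^2\ge\frac56|z|^2,\ |z|\le c_0\}$, where $c_0\in(0,1)$ is
universal. The $\nu$-integral of $|z|^2$ over this set equals
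$c(n)c_0^{2-\sigma}\ge c(n)c_0$. By scaling,
\begin{equation}
\int\mu(\phi_0,h,2z)^-\,d\nu(z)\gtrsim|h|^{\frac12-\sigma}
\quad\text{for }h\ne0 .\tag{3.2}
\end{equation}

Case (a) of the next theorem is an estimate of Ishii-Lions type \cite{IL};
see \cite{BCI} for nonlocal equations. Case (b) is a continuous dependence
estimate in the spirit of \cite{JK}.

\begin{thm}
There are universal constants $\delta_0\in(0,\frac14)$ and $L,L'>0$ with
the following property. Let $\delta\le\delta_0$ and $\tau\in(0,1]$. Let
$u,v$ be bounded and continuous on $\R^n\times[-\tau,0]$, with
$\sup u-\inf v\le3$ and $u,v\in\cS_\delta(F,1)$ in $B_1\times(-\tau,0]$.
Let $g\ge0$ be an affine function on $[-\tau,0]$, and assume that either

$(a)$ $u=v$, $\eps=0$ and $g'=-2$, or

$(b)$ $\eps=\delta^{2/3}$ and $g'=L'$.

\noindent If the inequality
\begin{equation}
u(x,t)-v(y,t)\le L\phi_\eps(x-y)+\psi(x)+g(t)\quad\text{for all }x,y\in\R^n
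\tag{3.3}
\end{equation}
holds at $t=-\tau$, then it holds for all $t\in[-\tau,0]$.
\end{thm}

\begin{proof}
Take $L\ge6$, and suppose that (3.3) fails somewhere by an amount
$\kappa>0$. For $j\in\mathbb N$, consider
\[
\Psi_j=u(x,t)-v(y,s)-L\phi_\eps(x-y)-\psi(x)-g(t)-j(t-s)^2 .
\]
Wherever $\Psi_j>0$, we have $|x|<\frac12$, $|x-y|<\frac14$ and
$j(t-s)^2<3$. So $\Psi_j$ attains its maximum, which is at least $\kappa$.
Along a subsequence, the maximum points converge to a point
$(\bar x,\bar y,\bar t,\bar t)$ at which (3.3) fails. Hence
$\bar t>-\tau$, and $\bar x\ne\bar y$ in case (a). We can therefore fix $j$
and a maximum point $(x,y,t,s)$ such that $t,s>-\tau$ and
\[
r:=(\eps^2+|h|^2)^{1/2}\in(0,1),\qquad\text{where }h=x-y .
\]

Put $U=\mu_t(u,x,\cdot)-\mu(\psi,x,\cdot)$ and $V=\mu_s(v,y,\cdot)$.
Freezing $(y,s)$, we see that $u$ is touched from above at $(x,t)$ by a
function with time derivative $g'+2j(t-s)$. Freezing $(x,t)$, we see that
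$v$ is touched from below at $(y,s)$ by a function with time derivative
$2j(t-s)$. Subtracting the two inequalities of Definition 2.2, we get
$U,V\in\cX$ and
\[
g'\le2+\Lambda\|\mu(\psi,x,\cdot)\|_{L^1(\nu)}+G_1(U)-G_2(V),
\]
where $G_1,G_2$ are elliptic and $\delta$-close to $F$. Next we compare the
maximum with the values of $\Psi_j$ at $(x+z,y+z',t,s)$ and
$(x-z,y-z',t,s)$. Adding the two comparisons gives
\begin{equation}
U(z)-V(z')\le L\,\mu(\phi_\eps,h,z-z')\quad\text{for all }z,z'.\tag{3.4}
\end{equation}
By (3.1), Lemma 3.2 applies with $A=Lr^{1/2}$. Thus $U\le V$ and
\begin{equation}
g'\le C_1+C_1\delta Lr^{\frac12-\sigma}-\lambda\int(V-U)\,d\nu ,\tag{3.5}
\end{equation}
where $C_1$ is universal and independent of $L$.

In case (a), we take $z'=-z$ in (3.4). Since $V$ is even and $V\ge U$, we
get $V(z)-U(z)\ge L\,\mu(\phi_0,h,2z)^-$. By (3.2) and (3.5),
\[
-2\le C_1+(C_1\delta-c_1)Lr^{\frac12-\sigma}
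\]
with a universal $c_1>0$. As $r^{\frac12-\sigma}\ge1$, this is impossible
once we fix $\delta_0\le c_1/(2C_1)$ and $L>2(C_1+2)/c_1$.

In case (b), we have $\delta r^{\frac12-\sigma}\le\delta\eps^{-3/2}=1$. So
(3.5) gives $L'\le C_1(1+L)$, which is impossible for $L'=C_1(2+L)$.
\end{proof}

\section{Approximation by the Cauchy problem}

In this section, we approximate a function of the class $\cS_\delta$ by an
$F$-solution in the whole space. Such solutions are easy to construct,
because the equation becomes an ordinary differential equation when the
small jumps are removed. The contraction property used below is an instance
of the principle of Crandall and Tartar \cite{CT}.

\begin{lemma}
Let $F$ be elliptic, let $\tau\in(0,1]$, and let $v_0$ be bounded and
uniformly continuous on $\R^n$. Then there is a continuous $v$ on
$\R^n\times[-\tau,0]$ which is an $F$-solution for $t>-\tau$ and satisfies
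$v(\cdot,-\tau)=v_0$ and $|v|\le\sup|v_0|+|F(0)|$.
\end{lemma}

\begin{proof}
We work in the Banach space of bounded uniformly continuous functions with
the supremum norm $\|\cdot\|$. Put
\[
P_jw(x)=F\bigl(\mu(w,x,\cdot)\one_{B_{1/j}^c}\bigr),\qquad
a=2\Lambda\,\nu(B_{1/j}^c).
\]
If $d=w-\tilde w$, then $\mu(d,x,z)\le2(\|d\|-d(x))$, and so
$P_jw-P_j\tilde w+ad\le a\|d\|$. By symmetry, $P_j+a$ is $a$-Lipschitz.
Hence the equation $w'=P_jw$ is globally solvable. Gronwall's inequality,
applied to $(e^{at}w)'=e^{at}(P_j+a)w$, shows that the distance between two
solutions does not increase.

Let $v_j$ be the solution with $v_j(\cdot,-\tau)=v_0$. Comparison with the
solution $F(0)(t+\tau)$ gives $|v_j|\le\|v_0\|+|F(0)|$. If $v_0$ is smooth
with bounded derivatives, comparison with translates shows that $v_j$ is
Lipschitz in $x$ and $t$, with constants $\|Dv_0\|$ and $\|P_jv_0\|$. These
are bounded in $j$. Such data are dense, so $\{v_j\}$ is equicontinuous for
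every $v_0$. Let $v$ be the locally uniform limit of a subsequence.

Let $\varphi$ touch $v$ strictly from above at $(x,t)$ in $Q_r(x,t)$, and
define $U_r$ by (2.3) with $v$ in place of $u$. The maximum points
$(x_j,t_j)$ of $v_j-\varphi$ on the closure of $Q_{r/2}(x,t)$ converge to
$(x,t)$. For large $j$, we have $\partial_t\varphi\le\partial_tv_j=P_jv_j$
at $(x_j,t_j)$. So by (2.1),
\[
\partial_t\varphi(x_j,t_j)\le
F\bigl(\mu_{t_j}(\varphi,x_j,\cdot)\one_{B_{r/4}\setminus B_{1/j}}
+\mu_{t_j}(v_j,x_j,\cdot)\one_{B_{r/4}^c}\bigr).
\]
By dominated convergence,
$\partial_t\varphi(x,t)\le F(U_{r/4})\le F(U_r)$. Thus $v$ is a
subsolution, and in the same way it is a supersolution.
\end{proof}

\begin{thm}
Let $\delta\le\delta_0$ and $K>0$. Let $u$ be bounded and uniformly
continuous on $\R^n\times[-1,0]$, with $u\in\cS_\delta(F,K)$ in $Q_1$. Then
for each $\tau\in(0,1]$ there is a bounded continuous $v$ on
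$\R^n\times[-\tau,0]$, which is an $F$-solution for $t>-\tau$, such that
\[
|u-v|\lesssim\bigl(\sup|u|+K\bigr)
\bigl(\delta^{1/3}+\tau+(|x|^2\wedge1)\bigr)
\quad\text{on }\R^n\times[-\tau,0].
\]
\end{thm}

\begin{proof}
By Lemma 2.4(a), we may assume that $\sup|u|+K=1$. Then $u-\psi+3t$ attains
its maximum over $\R^n\times[-1,0]$ at a point $(x,t)\in Q_1$. At this
point $\mu_t(u,x,\cdot)\le\mu(\psi,x,\cdot)$. Definition 2.2 and
$G(0)=F(0)$ give
\[
-3\le G(\mu(\psi,x,\cdot))+1\le F(0)+C .
\]
The minimum of $u+\psi-3t$ gives $F(0)\le C$ in the same way. After
dividing $u$ once more by a universal constant, we may assume that $|u|$,
$K$ and $|F(0)|$ are all at most $1$.

We apply Theorem 3.3(a) on $[-1,0]$ with $g(t)=-2t$. Inequality (3.3) is
trivial at $t=-1$, and so
\[
u(x,-\tau)-u(y,-\tau)\le L|x-y|^{1/2}+\psi(x)+2\tau
\quad\text{for all }x,y .
\]
Let $v$ be given by Lemma 4.1 with $v_0=u(\cdot,-\tau)$. Then $|v|\le2$,
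and $v\in\cS_\delta(F,1)$ in $B_1\times(-\tau,0]$ by Lemma 2.3. The last
display allows us to apply Theorem 3.3(b) with $g(t)=2\tau+L'(t+\tau)$,
both to $(u,v)$ and to $(v,u)$. Taking $y=x$, we obtain
\[
|u(x,t)-v(x,t)|\le L\delta^{1/3}+\psi(x)+(2+L')\tau .\qedhere
\]
\end{proof}

\section{$C^{1,\alpha}$-regularity for perturbed equations}

In this section, $\I^{(0)}$ is translation-invariant and uniformly
elliptic, with functional $F^{(0)}$, and $\beta\in(0,1]$.

\begin{definition}
The equation $\I^{(0)}v-\partial_tv=0$ has interior $C^{1,\beta}$-estimates
if there is a constant $C_0$ such that
\begin{equation}
\|v\|_{C^{1,\beta}(Q_1)}\le
C_0\bigl(\|v\|_{C(Q_{1+\eta})}+\|v\|_{L^\infty_T(L^1_\omega)}\bigr)\tag{5.1}
\end{equation}
for every $r\in(0,1]$ and every $F^{(0)}_{1,r}$-solution
$v\in L^\infty_T(L^1_\omega)$ in $Q_{1+\eta}$.
\end{definition}

\noindent{\it Remark.} In \cite{KL}, the operator $\I^{(0)}$ is taken from
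a scale invariant class $\mathfrak L\subset\mathfrak L_0(\sigma)$ with
interior $C^{1,\beta}$-estimates (see the paragraph before Definition 6.1
there), and the proof applies these estimates to each rescaling of
$\I^{(0)}$. Definition 5.1 keeps only this consequence of their hypothesis.
Since (5.1) is homogeneous in $v$, it also holds for
$F^{(0)}_{m,r}$-solutions with any $m>0$.

\medskip
We fix $\alpha\in(0,\beta\wedge(\sigma_0-1))$, and let $q$ be the midpoint
of $1+\alpha$ and $(1+\beta)\wedge\sigma_0$. From here on, constants may
also depend on $\eta,\alpha,\beta,C_0$, but never on $\sigma$. As in
\cite{CS2}, we control the tails by a power of $|x|$. We set
\[
\|w\|_r=\sup_{\R^n\times[-r^\sigma,0]}\frac{|w(x,t)|}{1+|x/r|^q},\qquad
E(w,r)=\inf_\ell\|w-\ell\|_r .
\]
Both quantities are subadditive in $w$ and nondecreasing in $r$. We note
that $1+|x|^q\in L^1_\omega$ because $q<\sigma_0$.

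\begin{lemma}
Let $F$ be one of the functionals $F^{(0)}_{m,s}$ with $m>0$ and
$0<s\le1$. Let $\theta,\rho\in(0,1)$, $K>0$ and
$\delta\le\delta_0\wedge\rho^6$. If $u$ is bounded and continuous on
$\R^n\times[-1,0]$ and $u\in\cS_\delta(F,K)$ in $Q_1$, then
\[
E(u,\theta\rho r)\le C_2\theta^qE(u,\rho r)
+C_2\rho^q\bigl(E(u,r)+r^\sigma K\bigr)\quad\text{for all }r\in(0,1],
\]
where $C_2$ does not depend on $\theta$ or $\rho$.
\end{lemma}

\begin{proof}
By Lemma 2.4(a), we may assume that $r=1$ and $E(u,1)+K=1$. After
subtracting an affine function, we then have $|u|\le1+|x|^q$. Let $\chi$ be
continuous with $\one_{B_2}\le\chi\le\one_{B_3}$. Then $\chi u$ is
uniformly continuous, $|\chi u|\le10$ and $|u-\chi u|\le2|x|^q$. By Lemma
2.4(b), $\chi u\in\cS_\delta(F,C)$ in $Q_1$.

We apply Theorem 4.2 to $\chi u$ with $\tau=\rho^\sigma$. Since
$\delta^{1/3}+\tau\le2\rho^q$ and $|x|^2\wedge1\le|x|^q$, we get an
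$F$-solution $v$ with $|u-v|\lesssim\rho^q+|x|^q$ on
$\R^n\times[-\rho^\sigma,0]$. In other words,
\begin{equation}
\|u-v\|_{\theta\rho}\le\|u-v\|_\rho\lesssim\rho^q .\tag{5.2}
\end{equation}

Now take any $\ell$, and put $N=\|v-\ell\|_\rho$, $\rho'=\rho/(1+\eta)$ and
$w(x,t)=(v-\ell)(\rho'x,(\rho')^\sigma t)$. We extend $w$ to
$t<-(1+\eta)^\sigma$ so that it is constant in time there. Then
$|w|\le N(1+|x|^q)$, and (5.1) gives $\|w\|_{C^{1,\beta}(Q_1)}\lesssim N$.
With $p(x)=w(0,0)+Dw(0,0)\cdot x$, it follows that
\[
|w(x,t)-p(x)|\lesssim N\bigl(|x|^q+|t|^{q/\sigma}\bigr)
\]
in $Q_1$. The same bound holds outside $Q_1$, because
$|w|+|p|\lesssim N(1+|x|^q)$. Scaling back, we find that
\[
|v(x,t)-\ell(x)-p(x/\rho')|\lesssim N\bigl(\theta^q+|x/\rho|^q\bigr)
\quad\text{for }-(\theta\rho)^\sigma\le t\le0 .
\]
Taking the infimum over $\ell$ gives
$E(v,\theta\rho)\lesssim\theta^qE(v,\rho)$. By (5.2), we may replace $v$ by
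$u$ on both sides at the cost of $C\rho^q$.
\end{proof}

We can now prove the theorem of Kim and Lee.

\begin{thm}
Let $1<\sigma_0<\sigma<2$, and let $\I^{(0)},\I^{(1)},\I^{(2)}$ be
uniformly elliptic with respect to $\mathfrak L_0(\sigma)$. Assume that
$\I^{(0)}$ is translation-invariant and that $\I^{(0)}v-\partial_tv=0$ has
interior $C^{1,\beta}$-estimates. Then for each
$\alpha\in(0,\beta\wedge(\sigma_0-1))$ there are $\delta,C>0$, depending
only on $n,\lambda,\Lambda,\sigma_0,\eta,\alpha,\beta,C_0$, with the
following property. If $\|\I^{(k)}-\I^{(0)}\|_\sigma<\delta$ for $k=1,2$,
and $u\in L^\infty_T(L^1_\omega)$ satisfies
\[
\I^{(1)}u-\partial_tu\ge f_1\quad\text{and}\quad
\I^{(2)}u-\partial_tu\le f_2\quad\text{in }Q_{1+\eta}
\]
in the viscosity sense with bounded $f_1,f_2$, then
\[
\|u\|_{C^{1,\alpha}(Q_1)}\le C\Bigl(\|u\|_{C(Q_{1+\eta})}
+\|u\|_{L^\infty_T(L^1_\omega)}
+\sup_{Q_{1+\eta}}\bigl(|f_1|\vee|f_2|\bigr)\Bigr).
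\]
\end{thm}

\begin{proof}
Since $q>1+\alpha$, we can choose first $\theta\in(0,1)$, then
$\rho\in(0,1)$, and then $\delta$ so that
\[
C_2\theta^q\le\tfrac12\theta^{1+\alpha},\qquad
C_2\rho^q\le\tfrac14(\theta\rho)^{1+\alpha},\qquad
\delta=\delta_0\wedge\rho^6 .
\]
We divide $u$ by the sum on the right-hand side of the desired estimate,
which we may assume to be positive and finite. By Lemmas 2.3 and 2.4(a), we
then have $u\in\cS_\delta(F^{(0)}_{m,1},1)$ in $Q_{1+\eta}$ for some $m>0$.

Let $r_0=\eta/4$, and let $\chi$ be continuous with
$\one_{B_{1+2r_0}}\le\chi\le\one_{B_{1+3r_0}}$. For $X_0=(x_0,t_0)\in Q_1$,
the function
\[
\tilde u(x,t)=(\chi u)(x_0+r_0x,\,t_0+r_0^\sigma t)
\]
is continuous on $\R^n\times[-1,0]$, and $|\tilde u|\le1$. By Lemma 2.4, it
belongs to $\cS_\delta(F^{(0)}_{m,r_0},K)$ in $Q_1$ with $K\lesssim1$. By
Lemma 5.2, the quantity $H(r)=r^{-1-\alpha}E(\tilde u,r)$ satisfies
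\begin{equation}
H(\theta\rho r)\le\tfrac12H(\rho r)+\tfrac14H(r)+\tfrac14K
\quad\text{for }r\in(0,1].\tag{5.3}
\end{equation}
Put $N=K\vee(\theta\rho)^{-2}$. Since $E(\tilde u,r)\le1$, we have $H\le N$
on $[\theta\rho,1]$. If $H\le N$ on $[a,1]$ for some $a\le\theta\rho$, then
(5.3) gives $H\le N$ on $[\theta a,1]$. Hence $H\le N$ on $(0,1]$. In terms
of $u$, for each $r\in(0,r_0]$ there is an affine function $\ell_r$ with
\[
|u-\ell_r|\lesssim r^{1+\alpha}\quad\text{in }Q_r(X_0).
\]

We finish with Campanato's argument. We have $|D\ell_{r_0}|\lesssim1$, and
$|\ell_r-\ell_{r/2}|\lesssim r^{1+\alpha}$ on $B_{r/2}(x_0)$. Summing over
the radii $2^{-i}r_0$, we obtain a limit $\ell_{X_0}$ with
$|D\ell_{X_0}|\lesssim1$ and
\begin{equation}
|u(x,t)-\ell_{X_0}(x)|\lesssim
\bigl(|x-x_0|^\sigma+|t-t_0|\bigr)^{\frac{1+\alpha}\sigma}
\quad\text{in }Q_{r_0}(X_0).\tag{5.4}
\end{equation}
Thus $Du(X_0)=D\ell_{X_0}$ exists and is bounded.

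Let $X_1=(x_1,t_1)\in Q_1$, with $t_1\le t_0$, be at parabolic distance
$d\in(0,r_0/2)$ from $X_0$. If $x_1=x_0$, then (5.4) gives
$|u(X_1)-u(X_0)|\lesssim|t_1-t_0|^{(1+\alpha)/\sigma}$. In general, (5.4)
holds on $B_d(x_1)\times\{t_1\}$ for both centers $X_0$ and $X_1$. So
$|\ell_{X_0}-\ell_{X_1}|\lesssim d^{1+\alpha}$ on $B_d(x_1)$, and therefore
$|Du(X_0)-Du(X_1)|\lesssim d^\alpha$. For $d\ge r_0/2$, both bounds follow
from $|u|+|Du|\lesssim1$.
\end{proof}

\section{An application to Isaacs equations}

For Isaacs operators, the smallness hypothesis can be read off from the
kernels. This gives the estimate in its Cordes-Nirenberg form; compare
\cite[Section 7]{KL}.

\begin{cor}
Let $k_{ab}(x,z,t)$ and $k^0_{ab}(z)$ be measurable in $z$, with values in
$[\lambda,\Lambda]$. Let
\[
\I u(x,t)=\inf_a\sup_b\int_{\R^n}\mu_t(u,x,z)\,k_{ab}(x,z,t)\,d\nu(z),
\]
and define $\I^{(0)}$ in the same way from $k^0_{ab}$. Assume that
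$\I^{(0)}v-\partial_tv=0$ has interior $C^{1,\beta}$-estimates, and let
$0<\alpha<\beta\wedge(\sigma_0-1)$. If $\kappa=\sup|k_{ab}-k^0_{ab}|$ is
small enough, then every viscosity solution $u\in L^\infty_T(L^1_\omega)$
of $\I u-\partial_tu=f$ in $Q_{1+\eta}$ satisfies
\[
\|u\|_{C^{1,\alpha}(Q_1)}\lesssim\|u\|_{C(Q_{1+\eta})}
+\|u\|_{L^\infty_T(L^1_\omega)}+\sup_{Q_{1+\eta}}|f| .
\]
\end{cor}

\begin{proof}
For $\I$ and $\I^{(0)}$, the left-hand side in Definition 2.1 is at most
\[
\kappa\,\|\mu(w,0,\cdot)\|_{L^1(\nu)}\lesssim
\kappa\bigl(\|D^2w\|_{L^\infty(B_1)}+\|w\|_{L^1_\omega}+|w(0)|\bigr).
\]
Averaging $\mu(w,0,\cdot)$ over $B_1$ bounds $|w(0)|$ by the other two
terms. So $\|\I-\I^{(0)}\|_\sigma\lesssim\kappa$, and Theorem 5.3 applies
with $\I^{(1)}=\I^{(2)}=\I$.
\end{proof}

\end{document}
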